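\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jst}{J_{\rm st}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\mean}{mean}
\newcommand{\step}[2]{\medskip\noindent\textsl{Step #1.} \textit{#2}\par\smallskip}
\title{\bf COMPLETE HYPERBOLIC NEIGHBORHOODS\\
AND SINGULAR HYPERSURFACES\\ IN LIPSCHITZ ALMOST-COMPLEX MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

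We show that the complement of a $J$-complex hypersurface is locally complete
hyperbolic, whatever the dimension and whatever the singularities, as soon as the
almost-complex structure $J$ is Lipschitz. We also show that the Lipschitz
condition is sharp.

By a \emph{$J$-complex hypersurface} in a manifold of real dimension $2n\ge4$ we
mean the support $M$ of a locally rectifiable current $T$ of dimension $2n-2$, with
integer multiplicities and $\partial T=0$, whose tangent planes are almost
everywhere $J$-complex and carry the complex orientation. Closed $C^1$ submanifolds
of codimension two with $J$-invariant tangent spaces are examples. So are all
$J$-complex curves in an almost-complex surface, reducible or not, with arbitrary
cusps. When $J$ is integrable, so are all analytic hypersurfaces. We allow $M$ to be
empty, and we put $\delta(x)=\min\{\dist(x,M),\frac12\}$.

\begin{theorem}
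Let $J$ be a Lipschitz almost-complex structure near $0\in\R^{2n}$, and let $M$ be
any $J$-complex hypersurface. Choose linear coordinates in which $J(0)=\Jst$. Then
for every sufficiently small ball $U$ centered at the origin:

1) $(U,J)$ is complete hyperbolic;

2) $(U\setminus M,J)$ is complete hyperbolic, and there are $c,C>0$ such that its
Kobayashi distance satisfies
\[
k_{U\setminus M}(p,q)\ge
c\,\Big|\log\log\frac1{\delta(p)}-\log\log\frac1{\delta(q)}\Big|-C .
\]
\end{theorem}

For integrable $J$ one proves 2) by mapping $U\setminus M$ to a punctured disk with a
holomorphic equation of $M$. In general there is no such equation. Debalme and
Ivashkovich [D-I] proved the completeness of $U$ and $U\setminus M$, for suitable
neighborhoods $U$, when $n=2$, $J\in C^{1,\alpha}$ and $M$ is a non-singular curve.
Their result extends to unions of immersed curves, but it leaves out cusps.
Gaussier and Sukhov [G-S] obtained 1) in all dimensions for sufficiently smooth $J$.
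The strongest earlier results known to us are those of Ivashkovich and Rosay
[I-R1]: statement 1) for $J\in C^1$, and the completeness in 2) for $J\in C^2$ and
$M$ a submanifold of class $C^3$. Our proof of 1) is only a small variation on
theirs. The substance of Theorem 1 is 2). For singular $M$ it appears to be new even
for curves and $C^\infty$ structures.

Call a non-zero, continuous, concave, non-decreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ a \emph{modulus}. We write $J\in C^\omega$ if
$|J(x)-J(y)|\le C\omega(|x-y|)$.

\begin{theorem}
Let $\omega$ be a modulus.

(a) Suppose that $n\ge3$ and that $\omega(t)/t\to\infty$ as $t\to0$. Then there is a
H\"older continuous structure $J\in C^\omega$ on $\C^n$ for which no non-empty domain
is complete hyperbolic.

(b) Suppose that $n\ge2$ and that $\int_0^1dt/\omega(t)<\infty$. Then there are a
H\"older continuous structure $J\in C^\omega$ on $\C^n$ and a $J$-complex hyperplane
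$M\ni0$ such that $U\setminus M$ is not complete hyperbolic for any domain $U\ni0$.
\end{theorem}

Thus in real dimension at least six, Theorem 1 holds for all $J\in C^\omega$
\emph{if and only if} $\omega(t)=O(t)$. In real dimension four it fails in every
H\"older class $C^\alpha$ with $\alpha<1$. Two finer questions in dimension four are
not decided here: the case of non-Lipschitz moduli with
$\int_0^1dt/\omega(t)=\infty$, and whether H\"older structures still have some
complete hyperbolic neighborhoods when no curve is removed.

Theorem 1 and its proof give the following versions of the theorems of Hurwitz and of
Green [Gr]. In both, $X$ is connected, $J$ is locally Lipschitz and $M\subset X$ is
any $J$-complex hypersurface. A \emph{$J$-complex line} is a non-constant
$J$-holomorphic map defined on $\C$.

\begin{corollary}
If $J$-holomorphic disks in $X\setminus M$ converge locally uniformly to a disk $u$ in
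$X$, then $u$ either lies in $M$ or is disjoint from $M$.
\end{corollary}

\begin{corollary}
Suppose that $X$ is compact and that neither $M$ nor $X\setminus M$ contains a
$J$-complex line. Then $X\setminus M$ is complete hyperbolic and hyperbolically
imbedded in $X$.
\end{corollary}

The proofs in [D-I] and [I-R1] begin by straightening $M$. We instead build a
substitute for the logarithm of the modulus of an equation of $M$ directly from the
current $T$, by an integral of Lelong and Bochner--Martinelli type. One cannot expect
it to be plurisubharmonic: by an example of Rosay [Ro], even a smooth curve need not
be the logarithmic pole of a plurisubharmonic function. What we prove is that its
Laplacian along any disk is a bounded function plus the divergence of a field of
bounded mean oscillation.

The paper is organized as follows. \S1 contains the definitions and some estimates
on the disk. In \S2 we state a Schwarz-type lemma and derive Theorem 1 from it. The
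lemma is proved in \S3. Theorem 2 is proved in \S4, and the corollaries in \S5.

\bigskip
\centerline{\bf Table of Contents}
\smallskip
\noindent 0. Introduction.\\
1. Kobayashi distance and estimates for disks.\\
2. Local complete hyperbolicity in $(\R^{2n},J)$.\\
3. Proof of the Schwarz-type lemma.\\
4. Structures which are not Lipschitz.\\
5. Corollaries.\\
References.

\section{Kobayashi distance and estimates for disks}

We write $\D_r$ for the disk $|\zeta|<r$, where $\zeta=\zeta_1+i\zeta_2$, and $B_r$ for
the ball of radius $r$ about $0\in\C^n$. We put $\D=\D_1$ and $B=B_1$. The symbol
$\Delta$ denotes the Laplacian.

Let $J$ be H\"older continuous. Then $J$-holomorphic disks are of class $C^1$, and
nearby points can be joined by such disks (see [I-R1], [I-R2]). So chains of disks
define the Kobayashi pseudodistance $k_Y$ on any domain $Y$. The domain is
\emph{complete hyperbolic} if $k_Y$ is a distance whose balls are relatively compact
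in $Y$. As usual, this is equivalent to the completeness of the metric space
$(Y,k_Y)$. Composing with automorphisms of $\D$ gives the following criterion.

\begin{lemma}\label{crit}
Let $f\in C^1(Y)$. If $|\nabla(f\circ u)(0)|\le C$ for all $J$-holomorphic
$u:\D\to Y$, then $|f(p)-f(q)|\le C'k_Y(p,q)$ for all $p,q\in Y$.
\end{lemma}

After a dilation, the ball $U$ of Theorem 1 becomes $B$. So until the end of \S3 we
assume that
\begin{equation}\label{norm}
J\text{ is defined on }B_{10},\qquad J(0)=\Jst,\qquad {\rm Lip}(J)\le\eps,
\end{equation}
where $\eps>0$ is small and depends only on $n$. We also assume that $T$ is defined on
$B_{10}$ and has finite mass there. The constants $c,C>0$ depend only on $n$ and on
this mass, and those which multiply $\eps$ depend only on $n$. We write $f\asymp g$
for $cf\le g\le Cf$. The next lemma is standard, cf.\ [I-R1, \S1.d].

\begin{lemma}\label{reg}
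Every $J$-holomorphic map $u:\D\to B$ satisfies $|\Delta u|\le C\eps|\nabla u|^2$ and
\[
\|\nabla u\|_{C^{1/2}(\D_{1/2})}\le C\|\nabla u\|_{L^2(\D_{3/4})}\le C'.
\]
\end{lemma}

\begin{proof}
From $\partial_2u=J(u)\partial_1u$ we get, in the sense of distributions,
\[
\Delta u=\partial_2(J\circ u)\,\partial_1u-\partial_1(J\circ u)\,\partial_2u .
\]
This gives the first inequality. Next, $|\bar\partial u|\le C\eps|\partial u|$. Apply the
Calder\'on--Zygmund inequality to $u-a$ times a cut-off function, where $a\in\C^n$. It
gives $\|\nabla u\|_{L^8(\D_r)}\le C_{r,r'}\|u-a\|_{L^8(\D_{r'})}$ for $r<r'<1$. With $a=0$
we see that $\nabla u$ is bounded in $L^8(\D_{3/4})$. With $a$ equal to the mean of $u$ on
$\D_{3/4}$, the Sobolev--Poincar\'e inequality gives
$\|\nabla u\|_{L^8(\D_{2/3})}\le C\|\nabla u\|_{L^2(\D_{3/4})}$. Hence
$\|\Delta u\|_{L^4(\D_{2/3})}\le C\|\nabla u\|_{L^2(\D_{3/4})}$. The interior $W^{2,4}$
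estimate for $u-a$ and the imbedding $W^{2,4}\subset C^{1,1/2}$ finish the proof.
\end{proof}

\begin{lemma}\label{disk}
Let $H\in C^1(\D)$ and $H\le0$. Suppose that on $\D_{1/2}$, in the sense of distributions,
\[
\Delta H\,d\zeta_1\wedge d\zeta_2=g\,d\zeta_1\wedge d\zeta_2-dF,
\]
where $g$ is a bounded function and $F$ is a continuous $1$-form. Put
$o_j=\inf_{F^0}\mean_{\D_{2^{-j}}}|F-F^0|$, the infimum being over $1$-forms with constant
coefficients. Then
\[
|\nabla H(0)|\le C\Big(|H(0)|+\|g\|_{L^\infty(\D_{1/2})}+\sum_{j\ge1}o_j\Big).
\]
\end{lemma}

\begin{proof}
Take a radial $\varphi\in C_0^\infty(\D)$ which is non-negative, is positive on
$\overline\D_{1/2}$, and has integral $1$. Put $\varphi_j=4^j\varphi(2^j\,\cdot)$. The
function $\varphi_1-\varphi_0$ is radial with integral zero, so it equals $\Delta\gamma$ for
some $\gamma\in C_0^\infty(\D)$. Then $\varphi_{j+1}-\varphi_j=\Delta\gamma_j$, where
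$\gamma_j=\gamma(2^j\,\cdot)$. Test the equation against $\gamma_j$ and $\nabla\gamma_j$,
noting that $dF=d(F-F^0)$. For $j\ge1$ we get
\[
2^j\Big|\int H(\varphi_{j+1}-\varphi_j)\Big|
+\Big|\int\nabla H\,(\varphi_{j+1}-\varphi_j)\Big|\le C(2^{-j}\|g\|_\infty+o_j).
\]
Let $\Lambda=\|g\|_\infty+\sum o_j$. Summing over $j$ and using $H\le0$, we obtain
\[
\int|H|\varphi_1\le|H(0)|+C\Lambda,\qquad
|\nabla H(0)|\le\int|H||\nabla\varphi_2|+C\Lambda .
\]
It remains to note that $|\nabla\varphi_2|\le C\varphi_1$.
\end{proof}

\section{Local complete hyperbolicity in $(\R^{2n},J)$}

We need one estimate near $\partial B$ and one near $M$.

\begin{lemma}\label{ball}
Let $u:\D\to B$ be $J$-holomorphic and let $H=|u|^2-1$. Then
$|\nabla H(0)|\le C|H(0)|$.
\end{lemma}

\begin{proof}
We have $\Delta H=2|\nabla u|^2+2\langle u,\Delta u\rangle$, so
$|\nabla u|^2\le\Delta H\le3|\nabla u|^2$ by Lemma \ref{reg}. Since $H\le0$, Jensen's formula
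gives $\int_{\D_{3/4}}|\nabla u|^2\le C|H(0)|$. By Lemma \ref{reg} again,
$|\Delta H|\le C|H(0)|$ on $\D_{1/2}$. Now apply Lemma \ref{disk} with $F=0$.
\end{proof}

The following Schwarz-type lemma is the main point of the paper.

\begin{lemma}\label{schwarz}
There is a smooth function $h\le0$ on $B\setminus M$ such that
\begin{equation}\label{size}
1-h\asymp\log(1/\delta),
\end{equation}
and such that every $J$-holomorphic map $u:\D\to B\setminus M$ satisfies
\begin{equation}\label{grad}
|\nabla(h\circ u)(0)|\le C\big(1-h(u(0))\big).
\end{equation}
\end{lemma}

\noindent{\bf Remark.} For $J=\Jst$ and $M=\{z_n=0\}$ one can take $h=\log|z_n|$. Then
(\ref{grad}) is the Schwarz lemma for the punctured disk, and its order of growth cannot be
improved.

\begin{proof}[Proof of Theorem 1]
By (\ref{mass}) below, $M$ has locally finite $(2n-2)$-dimensional measure, so
$B\setminus M$ is connected. By Lemmas \ref{reg} and \ref{ball}, Lemma \ref{crit} applies on
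$B$ to the coordinate functions and to $\log(1-|x|^2)$. Hence $k_B$ is a distance with
relatively compact balls, which is 1).

On $B\setminus M$, Lemma \ref{crit} applies to the same functions. By (\ref{grad}) it also
applies to $\log(1-h)$, and this function differs from $\log\log(1/\delta)$ by a bounded
amount. So the inequality in 2) holds, and a ball of $k_{B\setminus M}$ stays away from both
$\partial B$ and $M$.
\end{proof}

\section{Proof of the Schwarz-type lemma}

We use the following standard facts from [F, \S\S3.2, 4.1--4.5]. Push-forward of integral
currents by proper Lipschitz maps commutes with $\partial$ and is computed with the tangential
differential. If $S$ is an integral cycle, then for almost every $r$ its restriction to $B_r$
is integral. The boundary of this restriction is the slice of $S$ by $|z|=r$, and the coarea
formula holds for these slices. An integral current of top dimension is an integer-valued
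function of bounded variation, whose total variation is the mass of its boundary.

Put $m=n-1$. Let $\sigma$ be the mass measure of $T$, and let $\vec T(y)$ be its unit orienting
$2m$-vector. For $\sigma$-almost every $y$ define the $2$-form
$\tau_y(v,w)=\vol(v\wedge w\wedge\vec T(y))$. The hypothesis on the tangent planes means that
\[
\tau_y(v,w)=\im\big(\overline{\theta_y(v)}\,\theta_y(w)\big),
\]
where $\theta_y$ is a $J(y)$-complex linear form which vanishes on the tangent plane, and
$|\theta_y|\asymp1$. Since $\partial T=0$, the form $\tau_y\,d\sigma(y)$ with measure
coefficients is closed.

Let $L(y)=\frac12(1-\Jst J(y))$. Then $L(0)=1$, ${\rm Lip}(L)\le\eps$ and $L(y)J(y)=iL(y)$. For
$x\in B_2$ put
\[
z=\Phi_x(y)=L(y)(y-x),\qquad S_x=(\Phi_x)_*T .
\]
In all integrals against $d\sigma(y)$, the letter $z$ has this meaning. The map $\Phi_x$ changes
distances by a factor between $\frac12$ and $2$. Therefore $S_x$ has no boundary in $B_3$.

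For $\sigma$-almost every $y$, the map $L$ is differentiable along the tangent plane at $y$. The
tangential differential of $\Phi_x$ is then the restriction of the linear map
\[
At=L(y)t+(\partial_{t'}L)(y)\,(y-x),
\]
where $t'$ is the orthogonal projection of $t$ to that plane. The map $A=A(x,y)$ is affine in
$x$, and $A=L(y)+O(\eps|z|)$. Let $\xi=\xi(x,y)$ be the image of $\vec T(y)$ under $A$. Then
$S_x(\beta)=\int\beta_z(\xi)\,d\sigma(y)$ for $2m$-forms $\beta$. The $2$-form
$\tau(v,w)=\vol(v\wedge w\wedge\xi)$ can be written as
\[
\tau(v,w)=\im\big(\overline{\vartheta(v)}\,\vartheta(w)\big),\qquad
\vartheta=(\det A)^{1/2}\,\theta_y\circ A^{-1}.
\]
Split $\vartheta=\vartheta'+\vartheta''$ into its $\C$-linear and $\C$-antilinear parts. They are
smooth in $x$, uniformly in $y$, and $\vartheta''$ vanishes for $x=y$. We have
\begin{equation}\label{theta}
|\vartheta'|\asymp1,\qquad|\vartheta''|\le C\eps|z|,\qquad
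|\vartheta'(L(y)v)|\le C|\theta_y(v)|+C|z||v|.
\end{equation}

Finally, let $\pi:\C^n\setminus\{0\}\to\PP^m$ be the projection. Let $\Sigma$ be the pull-back of
the Fubini--Study volume form of total volume $1$. By unitary invariance and homogeneity,
$\Sigma=c_n|z|^{-2n}\iota_{iz}\iota_z\vol$ with $c_n>0$. Hence
\begin{equation}\label{Sigma}
\Sigma(\xi)=c_n\frac{|\vartheta'(z)|^2-|\vartheta''(z)|^2}{|z|^{2n}},\qquad
d\log|z|\wedge\Sigma=-c_n|z|^{-2n}\iota_{iz}\vol .
\end{equation}

\step1{We have
\begin{equation}\label{mass}
\sigma(B(x,r))\le Cr^{2m}\quad(x\in B_2,\ r>0),\qquad
\sigma(B(x,r))\ge cr^{2m}\quad(x\in M\cap B_2,\ r\le1).
\end{equation}
For $x\in B\setminus M$ and $0<r\le1$, the function
$\nu(r)=\int_{|z|<r}\Sigma(\xi)\,d\sigma$ satisfies
\begin{equation}\label{nu}
0\le\nu\le C,\qquad\nu(r)=0\ \text{ if }r\le\tfrac12\dist(x,M),\qquad
\nu(r)\ge c\ \text{ if }r\ge4\dist(x,M).
\end{equation}}

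This is Lelong's monotonicity argument with an error term. Let $\kappa$ be the standard K\"ahler
form. Let $f(r)$ be the mass of $S_x$ in $B_r$, and let $V(r)$ be the integral of $\kappa^m/m!$
over $S_x$ in $B_r$. By (\ref{theta}) and Wirtinger's inequality,
$(1-C\eps r)f(r)\le V(r)\le f(r)$. The form $\kappa^m/m!$ has the primitive
$\iota_z\kappa^m/(2m\cdot m!)$, whose comass is at most $|z|/2m$. Slicing therefore gives
$V(r)\le rf'(r)/2m$ for almost every $r$. So $e^{Cr}r^{-2m}f(r)$ is non-decreasing on $(0,3)$.

This gives the upper bound in (\ref{mass}). It gives the lower bound at the points where $\sigma$
has density at least $1$. These points are dense in $M$, so the lower bound holds on all of
$M\cap B_2$.

Up to a constant factor, $\Sigma$ has the primitive
$d^c\log|z|^2\wedge(dd^c\log|z|^2)^{m-1}$. On the sphere $|z|=r$ this restricts to
$r^{-2m}d^c|z|^2\wedge(dd^c|z|^2)^{m-1}$. If $x\notin M$, then $0\notin{\rm supp}\,S_x$, and
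Stokes' formula gives $\nu(r)={\rm const}\cdot r^{-2m}V(r)\asymp r^{-2m}f(r)$. Now (\ref{nu})
follows from (\ref{mass}).

\step2{For $k\ge0$ let $R_k=\{y:2^{-k-1}\le|z|<2^{-k}\}$, and put
$a_k(x)=\int_{R_k}|\vartheta'(z)|\,|z|^{1-2n}d\sigma$. Then
\begin{equation}\label{sum}
\sum_{k\ge0}a_k(x)\le C\qquad\text{for all }x\in B\setminus M.
\end{equation}}

Monotonicity alone bounds only $\sum a_k^2$. To do better we use that the multiplicities are
integers, and then sum as in the classical argument of \L ojasiewicz. Projection to $\PP^m$ is a
familiar tool in the study of the mass ratio; for almost-complex cycles see [Be1], [Be2].

Put
\[
e_k=4^{-k}+c_n\int_{R_k}|\vartheta'(z)|^2|z|^{-2n}d\sigma,\qquad s_k=\sum_{l\ge k}e_l .
\]
By the Cauchy--Schwarz inequality and (\ref{mass}), $a_k+2^{-k}\le C\sqrt{e_k}$. By (\ref{theta})
and (\ref{mass}), the term with $\vartheta''$ in (\ref{Sigma}) contributes $O(r^2)$ to $\nu(r)$.
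Consequently $s_0\le C$, and
\begin{equation}\label{close}
|\nu(r)-t|\le Ce_k\qquad\text{for }2^{-k-1}\le r\le2^{-k},\quad s_{k+1}\le t\le s_k .
\end{equation}

For almost every $r$, the image under $\pi$ of the restriction of $S_x$ to $B_r$ is an
integer-valued function $N_r$ of bounded variation on $\PP^m$. Its mean is $\nu(r)$. Let $P(r)$ be
its total variation, which is the mass of the image of the slice. Put $q=2m/(2m-1)\in(1,2]$, and
let $l$ be an integer nearest to $\nu(r)$. Then $|N_r-l|\le2|N_r-\nu(r)|$ pointwise. Also
$|N_r-l|\le|N_r-l|^q$, because $N_r-l$ is an integer. The Sobolev--Poincar\'e inequality on
$\PP^m$ gives
\begin{equation}\label{iso}
\dist(\nu(r),\Z)\le\int|N_r-l|\le2^q\int|N_r-\nu(r)|^q\le CP(r)^q .
\end{equation}

Next we bound $P$. The differential of the map $z\mapsto(\log|z|,\pi(z))$ has norm at most $C/|z|$
and kills the vector $iz$. The distance from $iz$ to the tangent plane $\ker\vartheta$ of $S_x$ is
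at most $C|\vartheta(iz)|\le C(|\vartheta'(z)|+|z|^2)$. So the $2m$-dimensional Jacobian of this
map on the tangent plane is at most $C|z|^{-2m-1}(|\vartheta'(z)|+|z|^2)$. By the coarea formula,
\[
\int_{2^{-k-1}}^{2^{-k}}P(r)\,\frac{dr}r\le C(a_k+2^{-k})\le C\sqrt{e_k}.
\]
Choose $r$ in this interval for which (\ref{iso}) holds and $P(r)\le C\sqrt{e_k}$. Since $e_k\le C$
and $q\le2$, we get from (\ref{close}) and (\ref{iso}) that
\[
\dist(t,\Z)\le Ce_k^{q/2}\qquad\text{for }s_{k+1}\le t\le s_k .
\]
The interval $[s_{k+1},s_k]$ has length $e_k$. Therefore
\[
\sum_k\sqrt{e_k}=\sum_k\int_{s_{k+1}}^{s_k}\frac{dt}{\sqrt{e_k}}
\le C\int_0^{s_0}\frac{dt}{\dist(t,\Z)^{1/q}}\le C,
\]
because $q>1$. This proves (\ref{sum}).

\step3{Construction of $h$ and of an approximate conjugate differential $\eta$.}

Let $\beta$ be a smooth $(2m+p)$-form on $\C^n\setminus\{0\}$ which vanishes for $|z|\ge1$. Define
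a smooth $p$-form $I\beta$ on $B\setminus M$ by
\[
(I\beta)_x(v_1,\dots,v_p)=
(-1)^p\int\beta_z\big(L(y)v_1\wedge\dots\wedge L(y)v_p\wedge\xi\big)\,d\sigma(y).
\]
If $\Gamma$ is a smooth $p$-simplex in $B\setminus M$, then $\int_\Gamma I\beta$ is the value on
$\beta$ of the push-forward of $\Gamma\times T$ by $(x,y)\mapsto\Phi_x(y)$. Since $\partial T=0$,
it follows that $dI\beta=I\,d\beta$.

Fix a smooth non-increasing function $\chi$ which equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. Put $\psi(t)=-\int_t^\infty\chi(r)\,dr/r$, and define
\[
h=I\big(\psi(|z|)\Sigma\big),\qquad
\eta=I\big(c_n\chi(|z|)\,|z|^{-2n}\iota_z\vol\big).
\]
By Fubini's theorem, $h(x)=-\int_0^1\chi(r)\nu(r)\,dr/r$. So (\ref{nu}) gives $h\le0$ and
(\ref{size}).

The form $|z|^{-2n}\iota_z\vol$ is closed, and $d\chi(|z|)$ is supported in
$\frac12\le|z|\le1$. Hence
\begin{equation}\label{deta}
|d\eta|\le C\qquad\text{on }B\setminus M .
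\end{equation}
Since $\Sigma$ is closed, (\ref{Sigma}) gives
\[
dh(v)=c_n\int\frac{\chi(|z|)}{|z|^{2n}}\,\tau(iz,L(y)v)\,d\sigma,\qquad
\eta(v)=-c_n\int\frac{\chi(|z|)}{|z|^{2n}}\,\tau(z,L(y)v)\,d\sigma .
\]
The $1$-form $E=\eta+dh\circ J$ would vanish for $J=\Jst$. In general,
\[
E_x(v)=c_n\int\frac{\chi(|z|)}{|z|^{2n}}\,K(x,y)v\,d\sigma,\qquad
K(x,y)v=\tau\big(iz,L(y)J(x)v\big)-\tau\big(z,L(y)v\big).
\]
Replace $\chi(|z|)$ in this integral by $\chi(2^k|z|)-\chi(2^{k+1}|z|)$, and call the result $E_k$.
Then $E=\sum_{k\ge0}E_k$. Each $E_k$ is defined on all of $B$, and
\begin{equation}\label{vanish}
(E_k)_x=0\qquad\text{if }2^{1-k}\le\delta(x).
\end{equation}

\step4{Let $r=2^{-k}$, and put $b_k(x,v)=r^{-2m}\int_{B(x,2r)}|\theta_y(v)|\,d\sigma(y)$. Then
\begin{gather}
|E_k|\le C,\qquad{\rm Lip}(E_k)\le C/r,\label{rough}\\
|(E_k)_x(v)|\le C\big(a_k(x)+a_{k+1}(x)+r\big)|v|+Cb_k(x,v).\label{fine}
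\end{gather}}

Put $w=L(y)v$ and $w'=L(y)(J(x)-J(y))v$. Then $L(y)J(x)v=iw+w'$. Expanding $\tau$ in terms of
$\vartheta'$ and $\vartheta''$, we find
\[
K(x,y)v=\tau(iz,w')-2\im\Big(\overline{\vartheta'(z)}\,\vartheta''(w)
+\overline{\vartheta''(z)}\,\vartheta'(w)\Big).
\]
Each term is linear in $z$. Each also contains one factor, $J(x)-J(y)$ or $\vartheta''$, which is
Lipschitz in $x$ and vanishes at $x=y$. The remaining factors are bounded and Lipschitz in $x$.
Thus $|K|\le C|z|^2$ and $|\nabla_xK|\le C|z|$.

The kernel of $E_k$ is supported in $r/4\le|z|\le r$. It is therefore bounded by $Cr^{-2m}$, and
its Lipschitz constant in $x$ is at most $Cr^{-2m-1}$. Together with (\ref{mass}), this gives
(\ref{rough}). The same formula and (\ref{theta}) give
\[
|K(x,y)v|\le C\big(|z|\,|\vartheta'(z)|\,|v|+|z|^2|\theta_y(v)|+|z|^3|v|\big),
\]
and integration gives (\ref{fine}).

\step5{Let $u:\D\to B$ be $J$-holomorphic, let $\rho\le\frac12$, and let $r=2^{-k}$. Then
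\begin{equation}\label{carl}
\mean_{\D_\rho}\,b_k(u,\partial_lu)\le C(r/\rho)^{1/2},\qquad l=1,2.
\end{equation}}

Fix a non-negative $\phi\in C_0^\infty(B_3)$ which equals $1$ on $B_2$. Consider the smooth closed
$2$-form
\[
\tau^r_x=r^{-2n}\int\phi\Big(\frac{x-y}r\Big)\,\tau_y\,d\sigma(y)
\]
on $B$. For $|x-y|\le3r$ we have
\[
\tau_y(v,J(x)v)\ge|\theta_y(v)|^2-Cr|\theta_y(v)||v|\ge\tfrac12|\theta_y(v)|^2-Cr^2|v|^2 .
\]
The Cauchy--Schwarz inequality and (\ref{mass}) now give
\begin{equation}\label{pos}
b_k(x,v)^2\le Cr^2\big(\tau^r_x(v,J(x)v)+C|v|^2\big).
\end{equation}

For each $a\in B$, the Poincar\'e lemma provides the primitive
$\int_0^1t\,\iota_{x-a}\tau^r_{a+t(x-a)}\,dt$ of $\tau^r$. Average these primitives over $a\in B$,
as in [I-L], and change variables. We obtain a primitive $\lambda$ with
\[
|\lambda_x|\le C\int_B\frac{|\tau^r_{x'}|\,dx'}{|x-x'|^{2n-1}}
\le C\int\frac{d\sigma(y)}{(r+|x-y|)^{2n-1}}\le\frac Cr ,
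\]
where the last inequality follows from (\ref{mass}). By Stokes' formula and Lemma \ref{reg},
\[
\int_{\D_\rho}u^*\tau^r=\int_{\partial\D_\rho}u^*\lambda\le C\rho/r .
\]
Since $u$ is $J$-holomorphic,
$u^*\tau^r=\tau^r(\partial_lu,J\partial_lu)\,d\zeta_1\wedge d\zeta_2$ for both values of $l$. So by
(\ref{pos}) the mean of $b_k(u,\partial_lu)^2$ over $\D_\rho$ is at most $C(r/\rho+r^2)$. This
proves (\ref{carl}).

\step6{Proof of the inequality (\ref{grad}).}

Let $u:\D\to B\setminus M$ be $J$-holomorphic. Put $H=h\circ u$, $F=u^*E$ and $F_k=u^*E_k$. We have
$-dH\circ i=-u^*(dh\circ J)=u^*\eta-F$. Applying $d$ gives
\[
\Delta H\,d\zeta_1\wedge d\zeta_2=u^*d\eta-dF .
\]
The first term on the right is bounded on $\D_{1/2}$, by (\ref{deta}) and Lemma \ref{reg}. So Lemma
\ref{disk} applies, and it remains to estimate the numbers $o_j$.

By (\ref{rough}) and Lemma \ref{reg},
\begin{equation}\label{low}
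|F_k(\zeta)-F_k(0)|\le C\big(2^{k-j}+2^{-j/2}\big)\qquad\text{for }|\zeta|\le2^{-j}.
\end{equation}
The sum of the right-hand sides over $k\le j$ is bounded independently of $j$. For $k>j$ we use
(\ref{fine}), (\ref{sum}) and (\ref{carl}), which give
\[
\mean_{\D_{2^{-j}}}\sum_{k>j}|F_k|\le C+C\sum_{k>j}2^{(j-k)/2}\le C .
\]
Taking $F^0=\sum_{k\le j}F_k(0)$, we conclude that $o_j\le C$ for every $j\ge1$.

Since $\nabla u$ is bounded on $\D_{1/2}$, there is an integer $N$ with
$1\le N\le C\log(1/\delta(u(0)))$ such that $\delta\circ u\ge2^{-N}$ on $\D_{2^{-N}}$. By
(\ref{vanish}), all $F_k$ with $k>N$ vanish on this disk. So for $j\ge N$, (\ref{low}) gives
$o_j\le C(2^{N-j}+N2^{-j/2})$, and hence $\sum_{j\ge N}o_j\le C$. Altogether,
\[
\sum_{j\ge1}o_j\le CN\le C\log\frac1{\delta(u(0))}\le C\big(1-H(0)\big).
\]
Lemma \ref{disk} now gives (\ref{grad}). This completes the proof of Lemma \ref{schwarz}.\qed

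\section{Structures which are not Lipschitz}

In this section we prove Theorem 2. Replacing $\omega$ by $\min\{\omega(t),\sqrt t,1\}$ preserves
the hypotheses of both (a) and (b). So we may assume that $\omega\le1$, and that every
$J\in C^\omega$ is H\"older continuous.

Write the points of $\C^n$ as $(z,w)\in\C^{n-1}\times\C$. For a form
$a=\sum_{j<n}a_j(z,w)\,d\bar z_j$, define
\[
J_a(\dot z,\dot w)=\big(i\dot z,\ i\dot w-2i\,a(\dot z)\big).
\]
This is an almost-complex structure, and it lies in $C^\omega$ if the $a_j$ do. A map
$\zeta\mapsto(z(\zeta),w(\zeta))$ is $J_a$-holomorphic exactly when $z$ is holomorphic and
$\partial w/\partial\bar\zeta=\sum a_j\overline{z_j'}$. In particular, the vertical lines
$z={\rm const}$ are $J_a$-complex lines. We shall use the following observation.

\begin{lemma}\label{escape}
Let $u_l:\D_r\to Y$ be $J_a$-holomorphic disks, and let $\zeta',\zeta''\in\D_r$. Suppose that
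$u_l(\zeta')$ converges to a point outside $Y$. Suppose also that $u_l(\zeta'')$ converges to a
point of $Y$ within one vertical line. Then $Y$ is not complete hyperbolic.
\end{lemma}

\begin{proof}
The points $u_l(\zeta'')$ are $k_Y$-bounded, as one sees with a small vertical disk. Also
$k_Y(u_l(\zeta'),u_l(\zeta''))\le k_{\D_r}(\zeta',\zeta'')$. So the sequence $u_l(\zeta')$ is
$k_Y$-bounded, but it is not relatively compact in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Choose $\lambda_k\to0$, $k\ge1$, so rapidly that
\[
\omega(2\lambda_k)\ge20^k\cdot2\lambda_k,\qquad\sum_{j>k}10^j\lambda_j^2\le\lambda_k^2 .
\]
For $s\in\R$ put
\[
b(s)=\sum_k10^k\lambda_ke^{is/\lambda_k},\qquad
\beta(s)=-i\sum_k10^k\lambda_k^2e^{is/\lambda_k}.
\]
Then $b$ is bounded and $\beta'=b$. By concavity, $10^k\min\{t,2\lambda_k\}\le2^{-k}\omega(t)$.
Hence $|b(s)-b(s')|\le\omega(|s-s'|)$. We take $J=J_a$ with $a=b(\re z_1)\,d\bar z_2$. This is
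where $n\ge3$ is needed.

\step1{For every $s\in\R$ and $k\ge2$, the number
$\mu_k(s)=\frac1{2\pi}\int_0^{2\pi}\beta(s+\lambda_k\cos t)\,dt-\beta(s)$ satisfies
$|\mu_k(s)|\ge10^{k-1}\lambda_k^2$.}

Let $Q(x)=\frac1{2\pi}\int_0^{2\pi}(1-\cos(x\cos t))\,dt$. Then $0\le Q(x)\le\min\{2,x^2/4\}$ and
$Q(1)\ge\frac14-\frac1{64}>\frac15$. We have
\[
\mu_k(s)=i\sum_j10^j\lambda_j^2e^{is/\lambda_j}Q(\lambda_k/\lambda_j).
\]
Separating the terms $j=k$, $j<k$ and $j>k$ gives
$|\mu_k(s)|\ge(10^k/5-10^k/36-2)\lambda_k^2\ge10^{k-1}\lambda_k^2$.

\step2{A hyperbolic domain $Y$ contains a ball which is tangent to $\partial Y$ at some point $p$,
with a normal whose $w$-component is not zero.}

Take a closed ball in $Y$ with center $(z^*,w^*)$ and radius $\rho$. For $R\ge\rho$ consider the
ellipsoids $|z-z^*|^2/\rho^2+|w-w^*|^2/R^2<1$. They cannot all lie in $Y$, because $Y$ contains no
vertical line. The largest one which lies in $Y$ has a point $p=(z^0,w^0)\notin Y$ on its boundary.
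Here $w^0\ne w^*$, because the section $w=w^*$ of the closed ellipsoid lies in $Y$. An interior
tangent ball of the ellipsoid at $p$ has the required property. In other words,
\begin{equation}\label{tang}
Y\supset\{x:\ell(x-p)+K|x-p|^2<0\},\qquad\ell(z,w)=\re\Big(\gamma w+\sum\gamma_jz_j\Big),
\end{equation}
with $K>0$ and $\gamma\ne0$.

\step3{Such a domain $Y$ is not complete hyperbolic.}

Let $s=\re z_1^0$, $r=\lambda_k$ and $\mu=\mu_k(s)$. In this step the constants may depend on $Y$,
but not on $k$. Choose $\alpha\in\C$ with $|\alpha|=1$ and $\gamma\bar\alpha\mu=-|\gamma\mu|$. For
any holomorphic function $g$ on $\D_r$ and any $t\ge0$, the map $u_t=(z,w)$ given by
\[
z=z^0+\zeta\,(1,\alpha,0,\dots,0),\qquad
w=w^0+2\bar\alpha\big(\beta(s+\zeta_1)-\beta(s)\big)+g(\zeta)-t/\gamma
\]
is $J$-holomorphic. Indeed, $\partial w/\partial\bar\zeta=\bar\alpha\,b(s+\zeta_1)$.

For $g=0$, the function $\ell(u_0-p)$ on $\partial\D_r$ has mean $-2|\gamma\mu|$ and Lipschitz
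constant at most $C$. By solving a Dirichlet problem for $\re(\gamma g)$, we choose $g$ with
$g(0)=0$ so that $\ell(u_0-p)\equiv-2|\gamma\mu|$ on $\partial\D_r$. The conjugate of a Lipschitz
function is H\"older continuous. So $g$ is continuous on $\overline\D_r$, and scaling shows that
$|g|\le Cr$. Hence $|u_0-p|\le Cr$.

We have $\ell(u_t-p)=\ell(u_0-p)-t$. Take $t_1=C_1r$ with $C_1$ so large that
$\ell(u_{t_1}-p)\le-r$ on $\overline\D_r$. For $0\le t\le t_1$ we have $|u_t-p|\le C_2r$. By Step 1
we can fix $k$ so large that
\[
KC_2^2r^2<\min\{r,\ 2|\gamma\mu|\}.
\]
Then (\ref{tang}) shows that $u_{t_1}(\overline\D_r)\subset Y$, and that
$u_t(\partial\D_r)\subset Y$ for all $t\in[0,t_1]$. On the other hand, $u_0(0)=p\notin Y$.

Let $t_*$ be the largest $t\in[0,t_1]$ for which $u_t(\overline\D_r)\not\subset Y$. Then $t_*<t_1$.
There are $\zeta',\zeta''\in\D_r$ with $u_{t_*}(\zeta')\notin Y$ and $u_{t_*}(\zeta'')\in Y$. Lemma
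\ref{escape} applies to the disks $u_t$ as $t\downarrow t_*$.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
This example rests on non-uniqueness for an ordinary differential equation. That mechanism is well
known for $J$-complex curves in non-Lipschitz structures; see [I-S], [I-R2].

Take $a=\omega(|w|)\,d\bar z_1$. Then $J_a\in C^\omega$, and $J_a=\Jst$ along $M=\{w=0\}$. For $e>0$
let $y_e$ solve
\[
y'=2\omega\big(\sqrt{y^2+e^2}\big),\qquad y(0)=0 .
\]
The disks $u_e(\zeta)=(\zeta,0,\dots,0,\,y_e(\zeta_1)+ie)$ are $J_a$-holomorphic and avoid $M$. Since
$|y_e(s)|\le2|s|$, we can fix $r>0$ such that $u_e(\D_r)$ lies in one compact subset of $U$ for all
$e<r$. We have $u_e(0)\to0\in M$ as $e\to0$. On the other hand,
\[
\int_0^{y_e(r/2)}\frac{dt}{\omega(t)}\ge
\int_0^{y_e(r/2)}\frac{dt}{\omega(\sqrt{t^2+e^2})}=r .
\]
Since $1/\omega$ is integrable at $0$, the numbers $y_e(r/2)$ stay away from $0$. So along a
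subsequence, $u_e(r/2)$ converges within a vertical line to a point of $U\setminus M$. Apply Lemma
\ref{escape}.
\end{proof}

\section{Corollaries}

\begin{proof}[Proof of Corollary 1]
Let $u_l\to u$. The set $u^{-1}(M)$ is closed, and we show that it is open. Suppose that
$u(\zeta_0)\in M$. Take a ball $U$ about this point as in Theorem 1, and the function $h$ of Lemma
\ref{schwarz} on $U\setminus M$. For large $l$, the maps $u_l$ send a fixed disk about $\zeta_0$ into
$U\setminus M$. By (\ref{grad}), the functions $\log(1-h\circ u_l)$ are uniformly Lipschitz on a
smaller disk. They tend to $+\infty$ at $\zeta_0$, and therefore on all of the smaller disk. By
(\ref{size}), $u$ maps that disk into $M$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Fix a Riemannian metric on $X$, and use it to define $\delta$. We claim that $|\nabla u(0)|$ is
bounded over all $J$-holomorphic maps $u:\D\to X\setminus M$. If not, Brody's reparametrization [Br]
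gives maps $\D_{R_l}\to X\setminus M$ with $R_l\to\infty$, with locally uniformly bounded gradients,
and with gradient of norm $1$ at the origin. By Lemma \ref{reg}, a subsequence converges in
$C^1_{\rm loc}$ to a $J$-complex line. By Corollary 1 this line lies in $M$ or in $X\setminus M$,
which contradicts the hypothesis. The claim gives $k_{X\setminus M}\ge c\dist$. In particular,
$X\setminus M$ is hyperbolically imbedded in $X$.

Cover $X$ by finitely many balls $U_i$ as in Theorem 1. Let $h_i$ be the corresponding functions, and
put $f_i=\log(1-h_i)$. Let $\phi_i\in C_0^\infty(U_i)$ be a partition of unity, and put
$f=\sum\phi_if_i$. Each difference $f_i-\log\log(1/\delta)$ is bounded on $U_i\setminus M$, and
\[
df=\sum\phi_i\,df_i+\sum\big(f_i-\log\log(1/\delta)\big)\,d\phi_i .
\]
By the claim, there is $\rho>0$ such that every disk in $X\setminus M$ with
$u(0)\in{\rm supp}\,\phi_i$ maps $\D_\rho$ into $U_i$. So (\ref{grad}) shows that
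$|\nabla(f\circ u)(0)|$ is bounded. The function $f$ tends to $+\infty$ at $M$. By Lemma \ref{crit},
the balls of $k_{X\setminus M}$ are relatively compact.
\end{proof}

\end{document}
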